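\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Li}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assert}[thm]{Assertion}
\numberwithin{equation}{section}

\title{No phase transition in $O_d$ for H\"older generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $d\geq 2$ and let $V_0,\dots,V_{d-1}$ be the isometries that generate the Cuntz algebra $O_d$, \cite{Cu}. If they lie in the domain of the generator $\delta$ of a flow on $O_d$, then
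\begin{equation}\label{gen}
\delta(V_i)=\ii AV_i,\qquad i=0,\dots,d-1,
\end{equation}
for a unique self-adjoint $A\in O_d$. Thomsen, \cite{Th}, considered such flows, in the form $V_i\mapsto e^{\ii tA}V_i$, and raised the problem of finding their KMS states. He showed that the answer can be complicated. For a certain continuous function $A$ on $\{0,1\}^{\mathbb N}$, viewed as an element of $O_2$, there is a circle of extremal KMS states at every low temperature. This function is not H\"older continuous. Here we solve the problem for every $A$ that satisfies a H\"older condition. We do not assume that $A$ is diagonal, gauge invariant or positive.

For a word $u=i_1\cdots i_n$ put $|u|=n$ and $V_u=V_{i_1}\cdots V_{i_n}$. We call $A\in O_d$ a \emph{H\"older element} if, for some $\lambda>0$,
$$
A=\sum_{p,q\geq0}A_{pq},\qquad A_{pq}\in\operatorname{span}\{V_uV_v^*:|u|=p,\ |v|=q\},\qquad \sum_{p,q}e^{\lambda(p+q)}\|A_{pq}\|<\infty .
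$$
All polynomials in the $V_i$ and $V_i^*$ are H\"older elements, and so are all H\"older functions on $\{0,\dots,d-1\}^{\mathbb N}$. For self-adjoint H\"older $A$ there is a unique flow $\sigma^A$ satisfying \eqref{gen}, see Lemma \ref{flow}. Let $\varphi(x)=\sum_iV_ixV_i^*$ be the canonical endomorphism and set
$$
e(A)=\min\{\psi(A):\ \psi\text{ is a state of }O_d,\ \psi\circ\varphi=\psi\}.
$$

\begin{thm}\label{main}
Let $A\in O_d$ be a self-adjoint H\"older element. Then $\sigma^A$ has at most one KMS state, counting all real inverse temperatures together. It has one if and only if no $\varphi$-invariant state vanishes on $A$. More precisely:
\begin{enumerate}
\item If $e(A)>0$ there is exactly one KMS state. Its inverse temperature is
$$
\beta(A)=\inf\{\beta>0:\ \Tr e^{-\beta H}<\infty\}\in(0,\infty),
$$
where $H$ is the operator \eqref{H} on the full Fock space.
\item If $e(A)\leq0$ there is no $\beta$-KMS state with $\beta>0$.
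\end{enumerate}
\end{thm}

Negative $\beta$ are covered by passing to $-A$, and $\beta=0$ cannot occur since $O_d$ has no trace. In Section \ref{types} we show that the KMS state generates an injective factor of type $III_\rho$ with $0<\rho\leq1$. So neither the phase transition nor the type $I_\infty$ factors of \cite{Th} survive in the H\"older class. As an example, let $A=s+V_0+V_0^*$ with $s\in\mathbb R$. The vector states with $V_0\Omega=\pm\Omega$ are $\varphi$-invariant, so there is one KMS state when $|s|>2$ and none when $|s|\leq2$.

Uniqueness was proved by Olesen and Pedersen for $A=1$, \cite{OP}, by Evans for $A=\sum_is_iV_iV_i^*$ with $s_i>0$, \cite{Ev}, and by Exel for strictly positive H\"older functions, \cite{E}. Exel's proof uses the Ruelle--Perron--Frobenius theorem and also covers Cuntz--Krieger algebras, which we do not treat. When $A$ is gauge invariant, the problem concerns a half-infinite quantum spin chain. One can then use the transfer operators of Araki and Matsui, \cite{A1,Mat}, or the surface energy method of Sakai, Araki and Kishimoto, \cite{Sa,A2,Ki}. Some regularity is indispensable, by \cite{Th} and by the theorem of Elliott, Sato and Thomsen that flows on $O_d$ realize every proper simplex bundle with empty fiber over $0$, \cite{EST}. Polynomial derivations of $O_d$ go back to \cite{V,BEGJ}, but I know of no earlier general result on their KMS states without gauge invariance.

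For general $A$ there is no invariant diagonal or UHF subalgebra to work with. The Hamiltonian $H$ inserts and deletes letters; it is a quantum grammar in the sense of Malyshev, \cite{Mal}. An insertion moves all later letters, so cutting a word after its $n$th letter costs energy of order $n$, and the surface energy method does not apply. We cut at a given \emph{energy} instead. When $e(A)>0$, the eigenvectors of $H$ in a bounded energy window give almost orthogonal isometries in $O_d$ (Lemma \ref{gram}), and these allow a comparison of KMS states in the spirit of \cite{Sa,A2}. The borderline case $e(A)=0$, to which Thomsen's function belongs, needs a different argument. It is an energy--entropy argument of the Thouless type, cf.\ \cite{SS}, built on a noncommutative version of Kraft's inequality for prefix codes.

\section{The flow and its Hamiltonian}\label{sec2}

Fix a self-adjoint H\"older element $A$. The letters $c,C$ denote positive constants that may change from line to line. Inner products are linear in the second variable.

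Let $\F=\bigoplus_{n\geq0}\F_n$ be the Hilbert space with the finite words as orthonormal basis, graded by length. Let $N$ be the length operator, $\D=\bigcap_k\dom N^k$, and write $\xi^n$ for the component of $\xi$ in $\F_n$. Define $\hat V_iu=iu$ and $R_iu=ui$. The Toeplitz algebra $\T=C^*(\hat V_i)$ is universal for $d$ isometries with orthogonal ranges, and its quotient by the compact operators is $O_d$.

A \emph{block} of type $(p,q)$ is a matrix $b\in B(\F_q,\F_p)$, read as the formal expression $\sum b(u,v)V_uV_v^*$. By the relations $V_i^*V_j=\delta_{ij}$, a product of two blocks is a block, and the size $p+q$ is subadditive. Hence the formal sums of blocks with $\|b\|_\lambda=\sum e^{\lambda(p+q)}\|b_{pq}\|<\infty$ form a Banach $*$-algebra $\A_\lambda$. Finite sums are called \emph{polynomials}. We write $\hat b$ for the image of $b$ in $\T$, and $b$ again for its image in $O_d$. A block $b$ has the same image in $O_d$ as $b\otimes1_{\F_1}$. So we may fix a self-adjoint representative $A=\sum A_{pq}\in\A_\lambda$ with $A_{pq}=0$ unless $p,q\geq1$. Put $H_n=\sum_{j<n}\varphi^j(A)$.

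\begin{lemma}\label{flow}
There is a unique flow $\sigma=\sigma^A$ on $O_d$ whose generator satisfies \eqref{gen}. It lifts to a flow $\hat\sigma$ on $\T$. The polynomials are a core for every power of $\delta$.
\end{lemma}
\begin{proof}
Formula \eqref{gen} defines a $*$-derivation on formal sums, with $\delta(b)=\ii(H_pb-bH_q)$ for a block of type $(p,q)$. For $j\leq p$ and $\mu\leq\lambda$ we have $\|\varphi^j(A)b\|_\mu\leq\|A\|_\lambda\|b\|_\mu$, so $\|\delta(b)\|_\mu\leq(p+q)\|A\|_\lambda\|b\|_\mu$. Thus $\delta:\A_{\mu'}\to\A_\mu$ has norm at most $\|A\|_\lambda/(e(\mu'-\mu))$ when $0<\mu<\mu'\leq\lambda$. Dividing $[\mu,\mu']$ into $k$ equal parts gives
$$
\|\delta^k(b)\|_\mu\leq k!\,\|A\|_\lambda^k(\mu'-\mu)^{-k}\|b\|_{\mu'} .
$$
For small $t$ the series $e^{t\delta}$ is therefore a $*$-homomorphism $\A_\lambda\to\A_{\lambda/2}$. By universality it defines an endomorphism $\hat\sigma_t$ of $\T$. These satisfy the group law for small $t$, so they extend to a flow. Since $\delta(\sum_iV_iV_i^*)=0$, the flow descends to $O_d$.

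The closure of the polynomials in the graph norm of $\delta^k$ contains $\A_{\lambda/2}$. It is therefore $\sigma$-invariant, and hence all of $\dom\delta^k$. Any flow satisfying \eqref{gen} has a generator extending $\delta$, and so equals $\sigma$.
\end{proof}

Define an operator on $\D$ by
\begin{equation}\label{H}
H=\sum_{j\geq0}\varphi^j(\hat A).
\end{equation}
The block $A_{pq}$ acts on every subword of length $q$. It contributes a map $\F_n\to\F_{n+p-q}$ of norm at most $n\|A_{pq}\|$. Thus $H$ and $[H,N]$ are bounded by a multiple of $N+1$, both as operators and as forms. By Nelson's commutator theorem, \cite[Theorem X.37]{RS}, $H$ is essentially self-adjoint, and we denote its closure by $H$ as well. Since $[H,\hat V_i]=\hat A\hat V_i$, we have $\hat\sigma_t=\Ad e^{\ii tH}$. In particular all iterated commutators of $H$ with $\hat V_i$ are bounded. The same holds for $R_i$, because reversal of words turns $H$ into an operator of the same kind.

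For $\xi\in\D$ put $V_\xi=\sum_u\xi(u)V_u$. Then $\|V_\xi\|\leq\sum_n\|\xi^n\|$. If $\xi\in\F_k$, $\xi'\in\F_l$ and $k\leq l$, then
\begin{equation}\label{contract}
V_\xi^*V_{\xi'}=V_\eta\quad\text{with }\eta\in\F_{l-k},\ \|\eta\|\leq\|\xi\|\|\xi'\| .
\end{equation}
We use $U_M=V_0^MV_1$ as a marker. The word $0^M1$ does not overlap itself, so for $\eta\in\F_j$,
\begin{equation}\label{marker}
U_M^*V_\eta U_M=\begin{cases}0,&1\leq j\leq M,\\ V_{\eta'},&j>M,\end{cases}
\end{equation}
where $\eta'\in\F_j$ is supported on words ending in $0^M1$ and $\|\eta'\|\leq\|\eta\|$.

Let $\T$ be represented on a Hilbert space $\Hi$. On the vectors of $\F\otimes\Hi$ that decrease rapidly in the length, define
$$
\Pi(\xi\otimes\zeta)=V_\xi\zeta,\qquad T=\sum_iR_i\otimes V_i^*,\qquad B=\sum_{p,q}\sum_{s=1}^{q-1}(1\otimes A_{pq})T^{*s}.
$$
Think of $\F\otimes\Hi$ as words with a cut. The map $\Pi$ forgets the cut, and it is isometric on each $\F_n\otimes\Hi$. The contraction $T$ moves the cut one step to the right. The operator $B$ is bounded, and so are its iterated commutators with $H\otimes1$. When $\Hi=\F$, so is $[1\otimes H,B]$. We have
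\begin{align}
\|\Pi\Xi\|^2&=\|\Xi\|^2+2\re\sum_{k\geq1}\langle\Xi,T^k\Xi\rangle,\label{expand}\\
\delta(V_\xi)\zeta&=\ii V_{H\xi}\zeta+\ii\,\Pi B(\xi\otimes\zeta).\label{junction}
\end{align}
Both are checked on words. For \eqref{junction}, write $\delta(V_u)=\ii H_{|u|}V_u$ and consider a term $\varphi^j(A_{pq})V_u$ with $j<|u|$. If $j+q\leq|u|$ it belongs to $V_{Hu}$. Otherwise it is the term of $\Pi B$ with $s=|u|-j$.

Let $\omega$ be a $\beta$-KMS state with GNS vector $\Omega$, and let $\Li$ be the self-adjoint operator given by $e^{\ii t\Li}x\Omega=\sigma_t(x)\Omega$. Then $\omega(xx^*)=\|e^{-\beta\Li/2}x\Omega\|^2$. Jensen's inequality gives the Roepstorff--Araki--Sewell bound, cf.\ \cite[Theorem 5.3.15]{BR}: for a finite family $x_k\in\dom\delta$ with $Z=\sum_k\|x_k\Omega\|^2>0$,
\begin{equation}\label{jensen}
\omega\Big(\sum_kx_kx_k^*\Big)\geq Z\exp\Big(-\frac\beta Z\sum_k\langle x_k\Omega,\Li x_k\Omega\rangle\Big).
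\end{equation}

\begin{lemma}\label{bottom}
\textup{(a)} For every $\epsilon>0$ there is $C_\epsilon$ with $H\geq(e(A)-\epsilon)N-C_\epsilon$.

\textup{(b)} Suppose $e(A)\leq0$. For all integers $n\geq0$ and $w\geq\max(2,\sqrt n)$ there is a unit vector $\xi$, supported in the lengths $[n,n+w]$, with $\langle\xi,H\xi\rangle\leq e(A)n+C$.
\end{lemma}
\begin{proof}
(a) Otherwise there are finitely supported unit vectors $\xi_k$ with $\langle\xi_k,H\xi_k\rangle<(e(A)-\epsilon)\langle\xi_k,N\xi_k\rangle-k$. Then $\langle\xi_k,N\xi_k\rangle\to\infty$. Consider the states
$$
x\mapsto\langle\xi_k,(N+1)\xi_k\rangle^{-1}\sum_{j\geq0}\langle\xi_k,\varphi^j(x)\xi_k\rangle
$$
on $\T$. A weak$^*$ cluster point is $\varphi$-invariant and vanishes on the projection onto each $\F_j$. It is thus an invariant state of $O_d$ with value at most $e(A)-\epsilon$ on $A$, which is impossible.

(b) Let $\psi$ be an invariant state with $\psi(A)=e(A)$. Put $f(k)=\sqrt{2/w}\,\sin(\pi(k-n)/w)$ for $k\in[n,n+w]$, and $f(k)=0$ otherwise. Since $\sum f(k)^2=1$, the formula
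$$
\chi(X)=\sum_{u,v}f(|u|)f(|v|)\langle u,Xv\rangle\,\psi(V_uV_v^*)
$$
defines a state on the matrices over the words with lengths in $[n,n+w]$. By invariance of $\psi$,
$$
\chi(H)=\sum_{p,q}\psi(A_{pq})\sum_k(k-q+1)_+f(k+p-q)f(k).
$$
Now $2f(k+s)f(k)=f(k+s)^2+f(k)^2-(f(k+s)-f(k))^2$, and $\sum_k(f(k+s)-f(k))^2\leq Cs^2/w^2$. As $n\leq w^2$, the inner sum equals $\sum_kkf(k)^2+O((p+q)^3)$. Hence $\chi(H)\leq e(A)n+C$, and some vector state does at least as well.
\end{proof}

\begin{lemma}\label{exist}
Suppose $e(A)>0$. Then $\dom H=\dom N$, and $H$ is bounded below with compact resolvent. The resolvents act continuously on $\D$, and the eigenvectors lie in $\D$. Moreover $0<\beta(A)<\infty$, and there is a $\beta(A)$-KMS state.
\end{lemma}
\begin{proof}
Put $N_1=N+1$. The operator $[H,N_1^{1/2}]N_1^{-1/2}$ is bounded. By Lemma \ref{bottom}(a), for $\xi\in\D$,
$$
\re\langle N_1\xi,H\xi\rangle\geq\langle N_1^{1/2}\xi,HN_1^{1/2}\xi\rangle-C\|N_1^{1/2}\xi\|^2\geq c\|N_1\xi\|^2-C\|N_1\xi\|\|\xi\| .
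$$
So $\|N_1\xi\|\leq C(\|H\xi\|+\|\xi\|)$, which gives the first assertions. Apply this estimate to $N_1^k(1+\epsilon N)^{-k}\xi$ and let $\epsilon\to0$. We obtain $\|N_1^{k+1}\xi\|\leq C_k(\|N_1^kH\xi\|+\|N_1^k\xi\|)$ whenever $\xi\in\dom H$ and the right side is finite. This gives the assertions about $\D$. Since $cN-C\leq H\leq C(N+1)$, the min-max principle shows that $\beta_0=\beta(A)$ is positive and finite.

For existence we use Patterson's device, \cite[Lemma 3.1]{Pa}. There is a non-decreasing $g>0$ with $g(s+1)/g(s)\to1$ as $s\to\infty$ and $\Tr g(H)e^{-\beta_0H}=\infty$. For $\beta>\beta_0$ put $G(s)=g(s)e^{-\beta s}$. Let $\omega$ be a weak$^*$ cluster point, as $\beta\downarrow\beta_0$, of the states on $\T$ with density $G(H)/\Tr G(H)$. It is invariant and vanishes on the compact operators. Let $x\in\T$ have compact Arveson spectrum and put $x'=\hat\sigma_{\ii\beta_0/2}(x)$. In an eigenbasis of $H$, with eigenvalues $E_k$,
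$$
\Tr G(H)xx^*=\sum_{k,l}G(E_k)|x_{kl}|^2,\qquad \Tr G(H)x'^*x'=\sum_{k,l}G(E_l)e^{-\beta_0(E_k-E_l)}|x_{kl}|^2 .
$$
Here $E_k-E_l$ is bounded, so the ratio of the coefficients tends to $1$ as $E_k\to\infty$ and $\beta\downarrow\beta_0$. Thus $\omega(xx^*)=\omega(x'^*x')$, and $\omega$ is a $\beta_0$-KMS state.
\end{proof}

\section{Proof of the main result}

\subsection{The case $e(A)>0$}
For $E\in\mathbb R$ put $h=H-E+\ii$. We also write $h$ for $h\otimes1$. The next lemma says that $\Pi$ is bounded near a given energy, and almost isometric there once a marker is inserted. The reason is that moving the cut across $k$ letters changes the energy on its left by about $k$.

\begin{lemma}\label{gram}
There is a constant $C$, independent of $E$, $M\geq1$ and $\Hi$, such that for all rapidly decreasing $\Xi\in\F\otimes\Hi$,
$$
\|\Pi\Xi\|\leq C\|h^2\Xi\|,\qquad\big|\,\|\Pi(1\otimes U_M)\Xi\|^2-\|\Xi\|^2\big|\leq CM^{-1/2}\|h^2\Xi\|^2 .
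$$
\end{lemma}
\begin{proof}
Let $\Pi_0$ be the map $\Pi$ for $\Hi=\F$, that is, concatenation of words. Choose $c_0$ with $\Lambda=H+c_0\geq1$. We compute on the vectors of $\F\otimes\F$ that decrease rapidly in the total length. By Lemma \ref{exist} these are preserved by all the resolvents below. From \eqref{junction} we get $H\Pi_0=\Pi_0(H\otimes1+1\otimes H+B)$, that is,
\begin{equation}\label{sylv}
\Pi_0(1\otimes\Lambda)=h\Pi_0-\Pi_0(h\otimes1)-\Pi_0(B-c_0).
\end{equation}
Since $\Pi_0$ is isometric on each $\F\otimes\F_k$, the operator $\Pi_0(1\otimes(N+1)^{-1})$ is bounded. Hence so is $X=\Pi_0(1\otimes\Lambda^{-1})$. By \eqref{sylv},
$$
\Pi_0=hX-X(h\otimes1)-X(1\otimes\Lambda)(B-c_0)(1\otimes\Lambda^{-1}).
$$
As $[1\otimes H,B]$ is bounded, $X'=h^{-1}\Pi_0(h^{-1}\otimes1)$ is bounded uniformly in $E$. Using \eqref{sylv} once more,
$$
h^{-2}\Pi_0(h^{-2}\otimes\Lambda)=X'(h^{-1}\otimes1)-h^{-1}X'-h^{-1}X'(h\otimes1)(B-c_0)(h^{-2}\otimes1).
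$$
This is bounded uniformly in $E$, because $[H\otimes1,B]$ is bounded. Therefore
\begin{equation}\label{gain}
\sup_E\|h^{-2}\Pi_0(h^{-2}\otimes(N+1))\|<\infty .
\end{equation}

For $0\leq M<M'$ define $\Delta:\Hi\to\F\otimes\Hi$ by $\Delta\zeta=\sum_{M<|u|\leq M'}u\otimes V_u^*\zeta$. Then
$$
\sum_{k=M+1}^{M'}T^k=(\Pi_0\otimes1)(1\otimes\Delta),\qquad\|((N+1)^{-1}\otimes1)\Delta\|^2\leq\sum_{k>M}\frac1{(k+1)^2}\leq\frac1{M+1}.
$$
Together with \eqref{gain} this gives
$$
\Big|\sum_{k>M}\langle\Xi,T^k\Xi\rangle\Big|\leq C(M+1)^{-1/2}\|h^2\Xi\|^2 .
$$
The first claim follows from \eqref{expand} with $M=0$. For the second, \eqref{marker} shows that $(1\otimes U_M^*)T^k(1\otimes U_M)=0$ when $1\leq k\leq M$.
\end{proof}

For $n\in\mathbb Z$ let $P_n$ and $Q_n$ be the spectral projections of $H$ for $[n,n+1)$ and $[n-1,n+2]$, and put $D_n=\Tr P_n$. We fix an orthonormal eigenbasis of $H$ and write $\xi\in P_n$ for its members in the range of $P_n$. The operator $W_n=\Pi(Q_n\otimes1)$ is the row $(V_\xi)_{\xi\in Q_n}$. Take $E=n$ in Lemma \ref{gram}. By \eqref{junction} and the boundedness of the first two commutators of $H\otimes1$ with $B$,
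\begin{equation}\label{row}
\|W_n\|\leq C,\qquad\|\delta(W_n)-\ii nW_n\|\leq C .
\end{equation}
Since $Q_n\to0$ strongly, we have for $x\in O_d$ with any lift $\hat x\in\T$, and for any polynomial $y$,
\begin{equation}\label{high}
\limsup_{n\to\infty}\|\hat xQ_n\|\leq\|x\|,\qquad\lim_{n\to\infty}\|yW_n-\Pi(\hat yQ_n\otimes1)\|=0 .
\end{equation}
The second statement holds because $yV_u=V_{\hat yu}$ for all long words $u$.

\begin{lemma}\label{count}
If there is a $\beta$-KMS state with $\beta>0$, then $\limsup_nD_ne^{-\beta n}>0$.
\end{lemma}
\begin{proof}
Put $a_n=\sum_{\xi\in P_n}\|V_\xi^*\Omega\|^2$. By \eqref{row} the $a_n$ are bounded. We claim that they do not tend to $0$. For large $R$ let
$$
\Theta=\sum_u(|u|+R)^{-1}u\otimes V_u^*\Omega,\qquad K=(N+R)(H+R)^{-1}.
$$
The Cuntz relation gives $\|\Theta\|^2=\sum_{k\geq0}(k+R)^{-2}\geq1/R$. The operator $K$ is bounded and $\|K^{-1}\|\leq C$ uniformly in $R$. Expanding in the eigenbasis,
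$$
\sum_n\frac{a_n}{(n+R)^2}\geq\|(K^*\otimes1)\Theta\|^2\geq\frac cR .
$$
If $a_n\to0$, the left side would be $o(1/R)$. This proves the claim.

Now apply \eqref{jensen} to the $V_\xi^*$ with $\xi\in P_n$. By \eqref{row}, $\sum_\xi\|(\Li+n)V_\xi^*\Omega\|^2\leq C$ and $\sum_\xi\omega(V_\xi^*V_\xi)\leq CD_n$. Hence $CD_n\geq a_n\exp(\beta n-Ca_n^{-1/2})$ whenever $a_n>0$.
\end{proof}

\begin{lemma}\label{lower}
Let $\beta>0$. There is $c>0$ with the following property. Let $\omega$ be a $\beta$-KMS state and $y$ a self-adjoint polynomial with $\|y\|,\|\delta(y)\|,\|\delta^2(y)\|\leq2$. Then for all sufficiently large $n$,
$$
\Tr(P_n\hat y^2)\geq D_n/4\quad\Longrightarrow\quad\omega(y^2)\geq cD_ne^{-\beta n}.
$$
\end{lemma}
\begin{proof}
Assume $D_n>0$ and take $E=n$. We have $h^2\hat y=\hat yh^2+2[H,\hat y]h+[H,[H,\hat y]]$. By \eqref{high}, $\|h^2\hat yP_n\|\leq12$ for large $n$. Choose $M$ so that $144\,CM^{-1/2}\leq1/16$ in Lemma \ref{gram}. This choice does not depend on $y$ or $\omega$. Put $x_\xi=yV_\xi U_M$ for $\xi\in P_n$. By Lemma \ref{gram} and \eqref{high},
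$$
\sum_\xi\|x_\xi\Omega\|^2\geq\Tr(P_n\hat y^2)-D_n/16-o(D_n)\geq D_n/8 .
$$
By \eqref{row}, $\|(\Li-n)x_\xi\Omega\|\leq C$. So \eqref{jensen} gives
\begin{equation}\label{mass}
\omega\Big(\sum_\xi x_\xi x_\xi^*\Big)\geq cD_ne^{-\beta n}.
\end{equation}
Finally $\sum_\xi x_\xi x_\xi^*\leq\|W_n\|^2y^2$.
\end{proof}

Suppose there is a $\beta$-KMS state with $\beta>0$. Lemma \ref{count}, and Lemma \ref{lower} with $y=1$, give
\begin{equation}\label{weyl}
0<\limsup_nD_ne^{-\beta n}<\infty .
\end{equation}
Hence $\beta=\beta(A)$.

Suppose there were two $\beta$-KMS states. Then there are two extremal ones, $\omega_1$ and $\omega_2$, and they are disjoint, \cite[Theorem 5.3.30]{BR}. Given $\epsilon>0$, Kaplansky's density theorem provides $0\leq y\leq1$ in $O_d$ with $\omega_1(y)<\epsilon$ and $\omega_2(1-y)<\epsilon$. Average $y$ over the flow with a smooth, slowly varying probability density. This preserves these properties and gives $\|\delta(y)\|,\|\delta^2(y)\|\leq1$. By Lemma \ref{flow} we may then replace $y$ by a self-adjoint polynomial such that Lemma \ref{lower} applies to both $y$ and $1-y$, and
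$$
\omega_1(y^2)<\epsilon,\qquad\omega_2((1-y)^2)<\epsilon .
$$
Since $\hat y^2+(1-\hat y)^2\geq1/2$, for each $n$ one of $y$ and $1-y$ satisfies the trace condition of Lemma \ref{lower}. Thus $\epsilon\geq c\limsup_nD_ne^{-\beta n}$ for every $\epsilon>0$, contradicting \eqref{weyl}.

With Lemma \ref{exist}, this shows that $\sigma^A$ has exactly one KMS state with $\beta>0$.

\subsection{The case $e(A)\leq0$}
Assume, for a contradiction, that $e(A)\leq0$ and that there is a $\beta$-KMS state with $\beta>0$.

A \emph{code} of size $D$ and energy $E$ is a family $S_1,\dots,S_D$ of finite linear combinations of elements $V_u$, with every $u$ ending in the letter $1$, such that
$$
\hat S_i^*\hat S_j=\delta_{ij}\ \text{ in }\T,\qquad-\ii S_i^*\delta(S_i)\leq E\ \text{ in }O_d .
$$
Since $\sum_iS_iS_i^*\leq1$, inequality \eqref{jensen} shows that every code satisfies
\begin{equation}\label{kraft}
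\log D\leq\beta E .
\end{equation}

\begin{lemma}\label{code}
Let $w\geq1$ and $n\leq w^2$. Let $\xi_1,\dots,\xi_D$ be orthonormal vectors supported in the lengths $[n,n+w]$, with $\langle\xi_i,H\xi_i\rangle\leq E$. Then the $S_i=V_{\xi_i}U_{2w}$ form a code of energy $E+Cw^{3/2}$.
\end{lemma}
\begin{proof}
By \eqref{contract} and \eqref{marker}, $U_{2w}^*V_{\xi_i}^*V_\eta U_{2w}=\langle\xi_i,\eta\rangle$ whenever $\eta$ is supported in the lengths $[n-w,n+2w]$. This gives the orthogonality. By \eqref{junction},
$$
-\ii\delta(S_i)=V_{H\xi_i}U_{2w}+\Pi B(\xi_i\otimes U_{2w}\,\cdot\,)+V_{\xi_i}H_{2w+1}U_{2w}.
$$
On vectors supported in $w+1$ lengths, $\Pi$ has norm at most $\sqrt{w+1}$. So the last two terms have norms $O(w^{1/2})$ and $O(w^{3/2})$. In the first term, the blocks with $|p-q|>w$ contribute $O(w^{5/2}e^{-\lambda w})$. The other blocks contribute exactly $\langle\xi_i,H\xi_i\rangle$ to $-\ii S_i^*\delta(S_i)$.
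\end{proof}

If $e(A)<0$, apply Lemmas \ref{bottom}(b) and \ref{code} with $w=\lceil n^{3/5}\rceil$. This gives a code of size $1$ and energy $e(A)n+O(n^{9/10})$, which contradicts \eqref{kraft} for large $n$.

From now on $e(A)=0$. For $\epsilon>0$ we have $e(A+\epsilon)=\epsilon$, and the Hamiltonian of $A+\epsilon$ is $H^\epsilon=H+\epsilon N$. The numbers $\beta(A+\epsilon)$ increase to a limit $\beta_*\in(0,\infty]$ as $\epsilon\downarrow0$.

\begin{lemma}\label{hot}
For every $r\in(0,\beta_*)$ there is a code for $A$ with $\log D\geq rE>0$.
\end{lemma}
\begin{proof}
Choose $\epsilon$ and $r'$ with $r<r'<\beta(A+\epsilon)$. There are arbitrarily large $E$ for which the spectral subspace $\mathcal E$ of $H^\epsilon$ for $(-\infty,E]$ has dimension at least $e^{r'E}$. We localize in the length by the IMS formula. Put $w=\lceil E^{3/5}\rceil$. For $j\geq0$ let $\chi_j(k)=\cos(\pi(k-jw)/2w)$ if $|k-jw|\leq w$, and $\chi_j(k)=0$ otherwise. Then $\sum_j\chi_j(N)^2=1$ and
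$$
1-\sum_j\chi_j(k)\chi_j(l)=\frac12\sum_j(\chi_j(k)-\chi_j(l))^2\leq C(k-l)^2/w^2 .
$$
As $H^\epsilon\geq cN-C$, every unit vector $\xi\in\mathcal E$ satisfies
$$
\sum_j\langle\chi_j(N)\xi,H^\epsilon\chi_j(N)\xi\rangle\leq E+Cw^{-2}\langle\xi,(N+1)\xi\rangle\leq E+1
$$
when $E$ is large. By the min-max principle, the compressions of $H^\epsilon$ to the length windows $[jw-w,jw+w]$ have together at least $e^{r'E}$ eigenvalues $\leq E+1$. Only windows with $jw\leq CE$ contribute. So one of these windows has $D\geq e^{r'E}/(CE)$ such eigenvalues. Since $H\leq H^\epsilon$, Lemma \ref{code} gives a code of size $D$ and energy $E+O(E^{9/10})$. It has the required property when $E$ is large.
\end{proof}

By \eqref{kraft}, $\beta_*\leq\beta<\infty$. The generators of $\sigma^{A+\epsilon}$ converge to $\delta$ on the polynomials, which are a common core. So these flows converge pointwise to $\sigma^A$. By Lemma \ref{exist} and \cite[Proposition 5.3.25]{BR}, $\sigma^A$ has a $\beta_*$-KMS state. From now on $\omega$, $\Omega$ and $\Li$ refer to this state.

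The plan is as follows. At inverse temperature $\beta_*$, the codes of Lemma \ref{hot} have almost as much entropy as \eqref{kraft} allows. There are about $\sqrt n$ orthogonal vectors of length at most $n$ and bounded energy. Prefixing them to the codewords adds $\frac12\log n$ to the entropy at no real cost. The new family is no longer orthogonal, but $O(\log n)$ codewords suffice to make the overlaps harmless.

Choose $\theta\in(0,1]$ with $d^\theta\leq e^\lambda$, and put $\kappa=20/\theta$. Choose $r<\beta_*$ with
\begin{equation}\label{choice}
(\beta_*/r-1)\kappa<1/2 ,
\end{equation}
and fix a code $S_1,\dots,S_D$ with $\log D\geq rE>0$. Let $M$ be the maximal length of a word occurring in the code. The constants below may depend on the code, but not on the large integer $n$.

Let $t$ be minimal with $D^t\geq n^\kappa$, and put $\tau=D^{-t/2}\leq n^{-10}$. For $\alpha\in\{1,\dots,D\}^t$ put $S_\alpha=S_{\alpha_1}\cdots S_{\alpha_t}$. By the Leibniz rule, the $S_\alpha$ form a code of energy $tE$. Apply Lemma \ref{bottom}(b) to disjoint windows of width $\lceil\sqrt n\rceil$. This gives orthonormal vectors $\xi_1,\dots,\xi_m$, with $\sqrt n/3\leq m\leq\sqrt n$, supported in the lengths $\leq n$ and satisfying $\langle\xi_\mu,H\xi_\mu\rangle\leq C$. Set
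$$
x_{\mu\alpha}=V_{\xi_\mu}U_MS_\alpha .
$$

We need one estimate on overlaps. For $\eta\in\F_j$,
\begin{equation}\label{spread}
\Big(D^{-t}\sum_\alpha\|V_\eta^*S_\alpha\|^2\Big)^{1/2}\leq\sqrt{j+1}\,D^{-t'/2}\|\eta\| .
\end{equation}
Here we may take $t'=\min(t,\lfloor j/M\rfloor)$ in general, and $t'=t$ if $\eta$ is supported on words ending in $0^M1$. To see this, let $\alpha'$ consist of the first $t'$ entries of $\alpha$. No word occurring in $S_{\alpha'}$ properly extends a word in the support of $\eta$. In the first case it is too short, and in the second it does not contain $0^M$. Hence $V_\eta^*S_{\alpha'}=V_{\eta(\alpha')}^*$ with $\eta(\alpha')=\hat S_{\alpha'}^*\eta$. Now \eqref{spread} follows from $\sum_{\alpha'}\|\eta(\alpha')\|^2\leq\|\eta\|^2$, since each $\eta(\alpha')$ is supported in the lengths $\leq j$.

\begin{assert}\label{energy}
For every $\mu$ we have $D^{-t}\sum_\alpha\langle x_{\mu\alpha}\Omega,\Li x_{\mu\alpha}\Omega\rangle\leq tE+C$.
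\end{assert}
\begin{proof}
Write $\xi=\xi_\mu$, $z=U_MS_\alpha\Omega$ and $u_k=V_{\xi^k}z$. Let $\langle\!\langle\cdot,\cdot\rangle\!\rangle$ be the inner product averaged over $\alpha$. The matrix $G_{kl}=\langle\!\langle u_k,\Li u_l\rangle\!\rangle$, $k,l\leq n$, is Hermitian. So the quantity to be estimated is
$$
\sum_kG_{kk}+2\re\sum_{k<l}G_{kl},
$$
and we only need to consider $k\leq l$. By \eqref{junction},
$$
\Li u_l=V_{H\xi^l}z+V_{\xi^l}U_M\Li S_\alpha\Omega+J_l,\qquad J_l=\Pi B(\xi^l\otimes z)+V_{\xi^l}H_{M+1}z .
$$

For the first two terms we use \eqref{contract}, \eqref{marker}, and \eqref{spread} with $t'=t$. They give
$$
\langle\!\langle u_k,V_{H\xi^l}z\rangle\!\rangle=\langle\xi^k,H\xi^l\rangle+O(n^{3/2}\tau),
$$
while $\langle\!\langle u_k,V_{\xi^l}U_M\Li S_\alpha\Omega\rangle\!\rangle$ is at most $\|\xi^k\|^2tE$ if $k=l$, and is $O(n^{1/2}t\tau)$ if $k<l$. In total these two terms contribute at most $\langle\xi,H\xi\rangle+tE+o(1)$.

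The vector $J_l$ is a sum of terms
$$
\Pi(1\otimes b)T^{*s}(\xi^l\otimes z)=\sum_{|v|=s}V_{\xi^l_v}\,b\,V_vz,\qquad\xi^l_v(u)=\xi^l(uv),
$$
over a family of pairs $(b,s)$, independent of $n$, with $\sum(s+1)e^{\lambda s/2}\|b\|<\infty$. The averaged inner product of such a term with $u_k$ has modulus at most $\|b\|\|\xi^k\|\|\xi^l\|$. If $j=l-k-s-M-1\geq0$ we can do better. In that case $U_M^*V_{\xi^k}^*V_{\xi^l_v}=V_{\eta_v}$ with $\eta_v\in\F_j$ and $\sum_v\|\eta_v\|^2\leq\|\xi^k\|^2\|\xi^l\|^2$. So \eqref{spread} improves the bound by the factor
$$
\min(1,d^{s/2}\epsilon_j)\leq e^{\lambda s/2}\epsilon_j^\theta,\qquad\epsilon_j=\sqrt{j+1}\,D^{-\min(t,\lfloor j/M\rfloor)/2}.
$$
By the choice of $\kappa$ we have $\sum_{j\leq n}\epsilon_j^\theta\leq C$. Also $\sum_k\|\xi^k\|\|\xi^{k+i}\|\leq1$ for every $i$. Hence
$$
\sum_{k\leq l}|\langle\!\langle u_k,J_l\rangle\!\rangle|\leq\sum_{(b,s)}\|b\|\big(s+M+1+Ce^{\lambda s/2}\big)\leq C .\qedhere
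$$
\end{proof}

Let $x$ be the row $(x_{\mu\alpha})$, and let $\tr$ be the normalized trace on matrices of size $mD^t$. By \eqref{contract} and \eqref{marker},
$$
x^*x=1+Y+Y^*,\qquad Y_{\mu\alpha,\nu\alpha'}=S_\alpha^*V_{\eta_{\mu\nu}}S_{\alpha'} .
$$
Here $\eta_{\mu\nu}$ is supported on words of length $\leq n$ that end in $0^M1$, and its homogeneous components have norm at most $1$. The norm of $Y$ need not be small. However, \eqref{spread} and $\sum_{\alpha'}S_{\alpha'}S_{\alpha'}^*\leq1$ give
\begin{equation}\label{small}
(\tr\otimes\omega)(YY^*)\leq m\max_{\mu,\nu}D^{-t}\sum_\alpha\|V_{\eta_{\mu\nu}}^*S_\alpha\|^2=O(n^4\tau^2).
\end{equation}
In particular $(\tr\otimes\omega)(x^*x)=1+O(n^2\tau)$.

Put $g=(1+YY^*)^{-1}$ and $x'=xg$. Since $\|gY\|\leq1/2$, we have $\|x'\|^2\leq2$. Since $(1-g)^2\leq YY^*$ and $\|x\|=O(n)$, estimate \eqref{small} gives
$$
(\tr\otimes\omega)\big((x-x')^*(x-x')\big)^{1/2}=O(n^3\tau).
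$$
The row $(S_\alpha)$ has norm $1$, and its derivative has norm $O(t)$. Also $\|\delta(V_\eta)\|\leq2j\|A\|\|\eta\|$ for $\eta\in\F_j$. It follows that $\|\delta(x)\|=O(n^2)$, $\|Y\|=O(n^{3/2})$ and $\|\delta(Y)\|=O(n^{5/2})$. As $\delta(g)=-g\delta(YY^*)g$, we get $\|\delta(x')\|=O(n^5)$.

Consequently, passing from $x$ to $x'$ changes the averages of $\|x_{\mu\alpha}\Omega\|^2$ and of $\langle x_{\mu\alpha}\Omega,\Li x_{\mu\alpha}\Omega\rangle$ by $O(n^8\tau)=O(n^{-2})$. Applying \eqref{jensen} to the entries of $x'$ and using Assertion \ref{energy},
$$
2\geq\omega(x'x'^*)\geq\tfrac12\,mD^te^{-\beta_*(tE+C)} .
$$
Since $E\leq r^{-1}\log D$ and $t\log D\leq\kappa\log n+\log D$, this says that
$$
\tfrac12\log n\leq(\beta_*/r-1)\kappa\log n+C
$$
for all large $n$, contradicting \eqref{choice}. This proves part (2) of Theorem \ref{main}.

If $e(A)>0$ then $e(-A)<0$, so part (2) applied to $-A$ excludes $\beta<0$. This completes part (1). The values $\psi(A)$ of the invariant states form the interval $[e(A),-e(-A)]$, so the first assertions of Theorem \ref{main} follow as well.\qed

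\section{Factor types}\label{types}

\begin{thm}\label{factor}
Let $A$ be a self-adjoint H\"older element and $\omega$ a KMS state for $\sigma^A$. Then $\mathcal M=\pi_\omega(O_d)''$ is an injective factor of type $III_\rho$ for some $0<\rho\leq1$.
\end{thm}
\begin{proof}
We may assume $e(A)>0$. The algebra $\mathcal M$ is a factor because $\omega$ is unique, and injective because $O_d$ is nuclear. The extension $\tilde\sigma$ of $\sigma$ to $\mathcal M$ is a rescaled modular group. So it suffices to show that its Connes spectrum $\Gamma(\tilde\sigma)$ is not $\{0\}$, \cite{Co}. We construct a bounded sequence that raises the energy and asymptotically commutes with the invariant projections. By \eqref{weyl} we may let $n\to\infty$ along a sequence with $D_ne^{-\beta n}\geq c$.

Choose $F\in C_c^\infty(\mathbb R)$ with $1_{[0,1]}\leq F\leq1_{[-1,2]}$ and put $F_n=F(H-n)$. Let $S=\Pi(Q_n\otimes U_M)$. By Lemma \ref{gram} we can fix $M$ so large that $\|S^*S-1\|\leq e(A)/(4\|A\|)$ for all $n$, and so that \eqref{mass} holds with $y=1$. For an integer $\ell$ to be chosen, put
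$$
x_n=S(F_n^2\otimes V_0^\ell)S^*,\qquad\zeta_n=(F_n^2\otimes V_0^\ell)S^*\Omega .
$$
Then $x_n\Omega=S\zeta_n$, and $\|\zeta_n\|^2\geq c$ by \eqref{mass}. By \eqref{row},
$$
\|\Li x_n\Omega-S(1\otimes H_\ell)\zeta_n\|\leq C .
$$
These constants do not depend on $\ell$.

For large $\ell$ we have $H_\ell\geq\ell e(A)/2$ in $O_d$, because cluster points of states of the form $\ell^{-1}\sum_{j<\ell}\chi_\ell\circ\varphi^j$ are $\varphi$-invariant. Hence $\langle x_n\Omega,\Li x_n\Omega\rangle\geq c\ell e(A)/4-C$. Fix $\ell$ so that this is at least $1$. Then $\|x_n\|$ and $\|\delta(x_n)\|$ are bounded, so there is a compact interval $I\subset(0,\infty)$ with
\begin{equation}\label{raise}
\liminf_n\|1_I(\Li)x_n\Omega\|>0 .
\end{equation}

Let $y$ be a self-adjoint polynomial and put $b=U_MV_0^\ell U_M^*$. By \eqref{high},
$$
[y,x_n]=\Pi\big(([\hat y,F_n]F_n+F_n[\hat y,F_n])\otimes b\big)\Pi^*+o(1).
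$$
By Lemma \ref{gram} with $E=n$, its norm is at most $C\|h^2[\hat y,F_n]Q_n\|+o(1)$. Now
$$
h^2[\hat y,F_n]Q_n=[\hat y,h^2F_n]Q_n+\big(2[H,\hat y]h+[H,[H,\hat y]]\big)F_n ,
$$
and \eqref{high} gives $\limsup_n\|[\hat y,e^{\ii tH}]Q_n\|\leq|t|\|\delta(y)\|$. Writing $h^2F_n$ as a Fourier integral, we obtain
\begin{equation}\label{commute}
\limsup_n\|[y,x_n]\|\leq C(\|\delta(y)\|+\|\delta^2(y)\|).
\end{equation}

Let $q\in\mathcal M$ be a $\tilde\sigma$-invariant projection. As in the proof of uniqueness, there are self-adjoint polynomials $y$ with $\|y\|\leq2$ for which $\|(q-y)\Omega\|$, $\|\delta(y)\|$ and $\|\delta^2(y)\|$ are arbitrarily small. Since $\delta(x_n)$ is bounded, $x_n$ lies within $C/K$ of an element of norm at most $C$ with Arveson spectrum in $[-K,K]$. By the KMS condition, right multiplication by such an element is bounded on $\mathcal M\Omega$ by a constant $C_K$. Therefore
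$$
\|[q-y,x_n]\Omega\|\leq(C+C_K)\|(q-y)\Omega\|+C/K .
$$
Together with \eqref{commute} this gives $[q,x_n]\Omega\to0$. Right multiplication by $q$ is contractive, so also $x_nq\Omega-qx_nq\Omega\to0$.

Suppose that $\Gamma(\tilde\sigma)=\{0\}$. We use two facts from \cite[Chapter 2]{Co}. The Connes spectrum does not change on passing to the corner of a non-zero invariant projection. And the sets $\operatorname{Sp}(\tilde\sigma|_{q\mathcal Mq})+[-\epsilon,\epsilon]$, with $q\neq0$ invariant and $\epsilon>0$, form a filter base with intersection $\Gamma(\tilde\sigma)$. It follows that every non-zero invariant projection dominates a non-zero invariant projection $q$ with $\operatorname{Sp}(\tilde\sigma|_{q\mathcal Mq})\cap I=\emptyset$. By exhaustion we can write $1=\sum_iq_i$ with projections of this kind.

Now $1_I(\Li)q_ix_nq_i\Omega=0$, so $1_I(\Li)x_nq_i\Omega\to0$ for each $i$. As the $x_n$ are bounded, $1_I(\Li)x_n\Omega\to0$. This contradicts \eqref{raise}.
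\end{proof}

\end{document}
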